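\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}
\numberwithin{equation}{section}
\newcommand{\IC}{{\mathbb C}}
\newcommand{\IN}{{\mathbb N}}
\newcommand{\IZ}{{\mathbb Z}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\pf}{pf}

\begin{document}
\title[Hyperbolic Symplectic Hypersurfaces]{Hyperbolic Symplectic Hypersurfaces and Universal Poisson Deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the formal symplectic hypersurface singularities that have finitely many leaves and whose tangent cone is the union of the coordinate hyperplanes. In every dimension $2n\geq 4$ they form one infinite series. These are new log canonical singularities that generalise the cusps $T_{p,p,p}$. Their equations, together with the scale of the bracket, give their universal Poisson deformations.
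\end{abstract}

\maketitle

\section{Introduction}

This article has two aims. We construct infinitely many new symplectic hypersurface singularities in every even dimension greater than two, and we show that they are characterised by their tangent cone and satisfy an analogue of the theorem of Grothendieck, Brieskorn and Slodowy.

(1) Let $R=\IC[[x_0,\ldots,x_{2n}]]$, with maximal ideal $\m$. By a \emph{symplectic hypersurface} we mean a normal hypersurface $X=\Spec R/(f)$ with a Poisson bracket that is non-degenerate on the smooth locus. We say that $X$ has \emph{finitely many leaves} if, for every $m$, the locus where the bracket has rank at most $2m$ has dimension at most $2m$. Beauville \cite{Be} requires in addition that the symplectic form extend to a resolution, and then the leaves are automatically finite in number \cite{Ka}. We shall impose this finiteness, but not the extension property.

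Very few examples are known in dimension greater than two, apart from products with a smooth factor. Lehn, Namikawa and Sorger \cite{LNS} found a series in dimension four and one example in dimension six among the nilpotent Slodowy slices. These satisfy Beauville's condition; see \cite{LNSS,Na,Ya} for work towards the classification of such hypersurfaces. Outside Beauville's class there are the cones over the secant hypersurfaces of elliptic normal curves of degree $2n+1$, with the brackets of Feigin and Odesskii \cite{FO,Pym}. All these examples are quasi-homogeneous. In Beauville's class this is unavoidable, by a theorem of Xu and Zhuang \cite{XZ}.

A log canonical surface singularity in $\IC^3$ is Kleinian, simple elliptic, or one of Arnold's hyperbolic singularities, the cusps
$$T_{p,q,r}:\quad xyz=x^p+y^q+z^r.$$
The Slodowy slices and the secant hypersurfaces continue the first two classes to higher dimensions. Our first theorem continues the third. Indices are read modulo $2n+1$.

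\begin{theorem}\label{th:Existence} --- For all integers $n\geq 2$ and $a\geq 3$ there is a Poisson bracket $\Theta$ on $R$ with a Casimir function
\begin{equation}\label{eq:f}
f\equiv x_0x_1\cdots x_{2n}-\sum_{i}x_i^{a+1}\prod_{j\neq i-1,i,i+1}x_j \mod \m^{2n+a}
\end{equation}
such that $X_{n,a}=\{f=0\}$ is a symplectic hypersurface with finitely many leaves. The schemes $X_{n,a}$ are pairwise non-isomorphic, and none of them is quasi-homogeneous.
\end{theorem}

For $n=1$, the right hand side of \eqref{eq:f} defines $T_{a+1,a+1,a+1}$. Like every normal hypersurface with this tangent cone, $X_{n,a}$ is log canonical but not canonical. So it lies just outside Beauville's class.

\begin{example} --- For $n=2$ the bracket begins as follows:
$$\{x_i,x_{i+1}\}=\frac{(a+1)\,x_ix_{i+1}}{a^2+a-1}+\ldots,\qquad
\{x_{i-1},x_{i+1}\}=\frac{x_{i-1}x_{i+1}}{a^2+a-1}+x_i^a+\ldots$$
\end{example}

(2) The normal surfaces with tangent cone $xyz=0$ are the cusps $T_{p,q,r}$ with arbitrary $p,q,r\geq 4$ \cite{Ar}. In higher dimensions only one exponent can be chosen freely.

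\begin{theorem}\label{th:Classification} --- Let $X$ be a symplectic hypersurface of dimension $2n\geq 4$ with finitely many leaves and with tangent cone $x_0x_1\cdots x_{2n}=0$. Then, after multiplying its bracket by a constant, $X$ is Poisson isomorphic to $X_{n,a}$ for a unique $a\geq 3$.
\end{theorem}

We do not assume here that the bracket of $X$ extends to a Poisson bracket on the ambient space. This is part of the conclusion.

The main theorems of \cite{LNS} say that, with a list of exceptions, the adjoint quotient map on a Slodowy slice is the formally universal Poisson deformation of its central fibre. For $X_{n,a}$ the function $f$ takes the place of the adjoint quotient. There is one more parameter, since no $\IC^*$-action is available to rescale the bracket.

\begin{theorem}\label{th:Universal} --- The family $\{f=t\}$ over $\IC[[t,c]]$, with the bracket $(1+c)\Theta$, is the formally universal Poisson deformation of $X_{n,a}$.
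\end{theorem}

All three theorems concern complete local rings. We do not know whether $f$ and $\Theta$ can be chosen to converge.

We obtain $\Theta$ by deforming a bracket of the form $\{x_i,x_j\}=\lambda_{ij}x_ix_j$. This follows Matviichuk, Pym and Schedler \cite{MPS}, who describe deformations of normal crossing log symplectic structures by graphs of `smoothable edges', and who recover Feigin--Odesskii brackets from cycles of such edges. The secant hypersurfaces correspond to the excluded value $a=2$. The notion of an edge weight below, and the fact that at most two edges meet in a vertex, are taken from their work. Lu and Matviichuk \cite{LM} prove that such deformations are unobstructed in the presence of a suitable torus action. In our situation no torus survives, and there are infinitely many non-zero obstruction groups. We show in section \ref{section:Construction} that the obstructions nevertheless cancel. Finiteness of the leaves is reduced in section \ref{section:Leaves} to a property of continuants. Theorem \ref{th:Universal} is proved in section \ref{section:Universal}, and Theorem \ref{th:Classification} in sections \ref{section:Quadratic} and \ref{section:Uniqueness}.

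\section{Diagonal Poisson structures}\label{section:Diagonal}

Throughout, $N=2n+1\geq 5$. Let $\X$ be the algebra of formal polyvector fields over $R$, with the Schouten bracket. Let $V$ be the vector space with basis $D_i=x_i\partial/\partial x_i$, and let $e_i\in \IZ^N\subset V^*$ be the dual basis. We put $\one=\sum e_i$ and $f_0=x^{\one}=x_0\cdots x_{2n}$.

A polyvector field has \emph{weight} $w\in\IZ^N$ if it is of the form $x^wP$ with $P\in\wedge^\bullet V$. Its \emph{degree} is $|w|=\sum w_i$. For $P\neq0$, it belongs to $\X$ if and only if all $w_j\geq-1$ and $P$ is divisible by $D_j$ for every $j$ in
$$J(w)=\{j\;|\;w_j=-1\}.$$
Only weights with all $w_j\geq -1$ will carry non-zero components. Note that a $p$-vector of weight $w$ vanishes if $p<|J(w)|$, and that the weights of $f_0\X$ have no negative entries.

Every $\lambda\in\wedge^2V$ is a Poisson structure. Writing $\lambda(w)=\iota_w\lambda\in V$, we have
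$$[\lambda,x^wP]=\pm\, x^w\lambda(w)\wedge P.$$
We call $w$ \emph{resonant} if $\lambda(w)$ lies in the span of the $D_j$, $j\in J(w)$. The differential $[\lambda,-]$ on $\X$ is zero in resonant weights and exact in all others.

Assume from now on that the kernel of $\lambda$ is $\IC\one$. Then $f_0$ is a Casimir function, and the coordinates of $\lambda(w)$ add up to zero. Hence a resonant weight with $|J(w)|\leq 1$ is a multiple of $\one$. A resonant weight with $|J(w)|=2$ will be called an \emph{edge weight}, and $J(w)$ its \emph{edge}.

Let $\Theta$ be any Poisson structure on $R$ with Casimir function $f$. The first order Poisson deformations of $\{f=0\}$ are given by $\Theta+\epsilon\eta$ and $f+\epsilon g$, where
\begin{equation}\label{eq:Deformation}
[\Theta,\eta]\in f\X,\qquad \eta(df)+\Theta(dg)\in f\X.
\end{equation}
We call such a pair $(\eta,g)$ a \emph{deformation} of $(\Theta,f)$. The trivial deformations are the pairs
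\begin{equation}\label{eq:Trivial}
\big([\xi,\Theta]+fB,\ \xi(f)+fh\big)
\end{equation}
with a vector field $\xi$, a bivector $B$ and a function $h$. We say that a pair $(\eta,g)$ has weight $w$ if $\eta$ has weight $w$ and $g$ has weight $w+\one$.

\begin{lemma}\label{lemma:NormalCrossing} --- Let $(\eta,g)$ be a deformation of $(\lambda,f_0)$ of weight $w\notin\IZ\one$.
\begin{enumerate}
\item If $J(w)\neq\emptyset$, it is trivial unless $w$ is an edge weight and $\eta\neq0$.
\item If $J(w)=\emptyset$, it is trivial unless $w-\one$ is resonant and $|J(w-\one)|\leq 3$.
\end{enumerate}
\end{lemma}

\begin{proof} 1. The weight $w$ does not occur in $f_0\X$, so $[\lambda,\eta]=0$. Outside the excluded case, $\eta$ is zero or $w$ is not resonant. After subtracting a trivial deformation we may thus assume $\eta=0$. If $g\neq0$, then \eqref{eq:Deformation} says that $x^w\lambda(w)\in\X$. The non-zero vector $\lambda(w)$ would then be a multiple of a single $D_j$, which is impossible.

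2. Write $[\lambda,\eta]=f_0T$. Then $T$ is a $3$-cocycle of weight $w-\one$, so $T=[\lambda,B]$. The cocycle $\eta-f_0B$ is a coboundary as $w$ is not resonant. Finally, every function of weight $w+\one$ is divisible by $f_0$.
\end{proof}

\section{The cyclic structure}\label{section:Cyclic}

Fix $a\geq 3$. The vectors
$$\rho_i=ae_i-e_{i-1}-e_{i+1}$$
form a basis of $V^*$, with $\sum\rho_i=(a-2)\one$. We define $\lambda=\lambda_a$ by
\begin{equation}\label{eq:lambda}
\lambda(\rho_i)=D_{i+1}-D_{i-1}.
\end{equation}
This is the product of a symmetric and a skew-symmetric circulant matrix, hence skew-symmetric. Its kernel is $\IC\one$ because $N$ is odd. We put
$$t_i=x^{\rho_i},\qquad \theta_i=t_iD_{i-1}\wedge D_{i+1}=x_i^a\,\frac{\partial}{\partial x_{i-1}}\wedge\frac{\partial}{\partial x_{i+1}}.$$

\begin{lemma}\label{lemma:Minors} --- Every principal submatrix of $\lambda$ of even size is invertible.
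\end{lemma}

\begin{proof} Let $|I|$ be even, and suppose that $w=\sum n_i\rho_i$ is supported on $I$ and that $\lambda(w)_j=0$ for all $j\in I$. This means
$$n_{j+1}=n_{j-1}\quad(j\in I),\qquad n_{j+1}=an_j-n_{j-1}\quad (j\notin I).$$
So $(n_j,n_{j+1})$ arises from $(n_{j-1},n_j)$ by one of the maps $S(x,y)=(y,x)$ and $A(x,y)=(y,ay-x)$. One has $S^2=1$ and $SAS=A^{-1}$. Going once around the cycle we meet $S$ an even and $A$ an odd number of times, so the product is an odd power of $A$. As the eigenvalues of $A$ are positive and different from $1$, all $n_j$ vanish.
\end{proof}

\begin{lemma}\label{lemma:Resonances} --- The resonant weights with $|J(w)|\leq 3$ are $k\one$ and $k\one+(k+1)\rho_i$, for integers $k\geq 0$.
\end{lemma}

\begin{proof} If $w$ is resonant, $w+\one$ lies in the kernel of the principal submatrix complementary to $J(w)$. If $|J(w)|$ is odd, Lemma \ref{lemma:Minors} gives $w=-\one$ and $|J(w)|=N>3$.

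Let $w$ be an edge weight. As $N$ is odd we can write $J(w)=\{j,j+2r\}$ with $1\leq r\leq n$. By \eqref{eq:lambda},
$$w=k\one+m(\rho_{j+1}+\rho_{j+3}+\ldots+\rho_{j+2r-1})$$
for some numbers $k,m$. From $w_j=-1$ we get $m=k+1$, and from $w_{j+1}=-1+(a+1)m\geq 0$ we get $m>0$. If $r\geq2$, then $w_{j+2}=-1-m<-1$. Hence $r=1$, and $k=w_{j+3}$ is a non-negative integer.
\end{proof}

We shall use the following substitution, which is familiar from cluster theory.

\begin{lemma}\label{lemma:Mutation} --- Replace the coordinate $x_{i+1}$ by $x_{i+1}(1-t_i)=x_{i+1}-x_i^a/x_{i-1}$. This preserves the standard volume form. The polyvector field defined by $P\in\wedge^\bullet V$ in the new coordinates is $P+t_iD_{i+1}\wedge\iota_{\rho_i}P$ in the old ones. In particular, $\lambda$ becomes $\lambda+\theta_i$.
\end{lemma}

\begin{proof} The basis dual to the logarithmic differentials of the new coordinates is $D_j+t_i\langle\rho_i,D_j\rangle D_{i+1}$. The last statement follows from \eqref{eq:lambda}.
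\end{proof}

Let $V_i=V/\langle D_{i-1},D_{i+1}\rangle$. Contraction with $\rho_i$ induces maps $\delta_i:\wedge^pV\to\wedge^{p-1}V_i$. They are surjective, since the kernel of $\rho_i$ maps onto $V_i$. Let $\delta=(\delta_i)_i$.

\begin{lemma}\label{lemma:delta} --- The map $\delta:\wedge^pV\to\bigoplus_i\wedge^{p-1}V_i$ is bijective for $p=1$, has kernel $\IC\lambda$ for $p=2$, and is injective for $p=3$.
\end{lemma}

\begin{proof} The case $p=1$ is clear. For $p=3$, the equation $\delta P=0$ reads
\begin{equation}\label{eq:Recursion}
aP(i,j,l)=P(i-1,j,l)+P(i+1,j,l)\qquad\text{for } j,l\neq i\pm1.
\end{equation}
Taking $j=i$ we see that $P(i,i+1,l)=p_l$ is independent of $i$, as long as $l\neq i,i+1$. Moreover $p_{l+2}=P(l,l+1,l+2)=p_l$, so all $p_l$ have the same value $p_0$. Taking $(j,l)=(i+2,i+3)$ gives $(a-2)p_0=0$. Thus $P$ vanishes whenever two arguments are adjacent. If $P\neq0$, equation \eqref{eq:Recursion} applies at a maximum of $|P|$, which contradicts $a\geq3$.

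For $p=2$ the same argument shows that $P(i,i+1)$ is independent of $i$ and determines $P$. By \eqref{eq:lambda} we have $\delta\lambda=0$.
\end{proof}

\section{Construction of the bracket}\label{section:Construction}

Let $\Sigma\subset\IZ^N$ be the monoid generated by $\one$ and the $\rho_i$. Every $w\in\Sigma$ has a unique expression
$$w=k\one+\sum n_i\rho_i,\qquad k,n_i\in\IN,\quad \min_i n_i=0.$$
We call $k$ the \emph{level} and $\sum n_i$ the \emph{order} of $w$. A non-zero element of level $0$ has a negative entry. Let $F^k\subset\X$ consist of the series all of whose weights lie in $\Sigma$ and have level at least $k$. Then both the bracket and the product map $F^k\times F^l$ to $F^{k+l}$. Put $C_k=F^k/F^{k+1}$ and $C_{-1}=0$. By Lemma \ref{lemma:Resonances},

\smallskip
\noindent$(*)$\quad\emph{for $p\leq3$, the cohomology of $[\lambda,-]$ on the $p$-vectors in $C_k$ is concentrated in the weight $k\one$ and in the weights $k\one+(k+1)\rho_i$.}
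\smallskip

The dihedral group $G$ of order $2N$ permutes the variables. We multiply the action of each reflection on $p$-vectors by $(-1)^{p-1}$. This action preserves the Schouten bracket and fixes $\lambda$ and $\sum\theta_i$.

We have $[\lambda,\theta_i]=0$, and by $(*)$ there are no obstructions in $C_0$ in order $2$ or higher. Adding terms order by order and averaging over $G$, we find an invariant bivector
$$\Theta^{(0)}=\lambda+\sum_i\theta_i+(\text{terms of order}\geq2)\in C_0$$
with $[\Theta^{(0)},\Theta^{(0)}]=0$ in $C_0$. It turns each $C_k$ into a complex with differential $d=[\Theta^{(0)},-]$.

\begin{proposition}\label{prop:Cohomology} --- Let $k\geq0$.
\begin{enumerate}
\item $H^0(C_k)$ and $H^2(C_k)$ are one-dimensional. Taking the component of weight $k\one$ identifies them with $\IC f_0^k$ and $\IC f_0^k\lambda$.
\item $H^1(C_k)=0$ and $H^3(C_k)^G=0$.
\item Multiplication by the $0$-cocycle $f_0+\ldots\in C_1$ induces injections $C_k\to C_{k+1}$ and $H^3(C_k)\to H^3(C_{k+1})$.
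\end{enumerate}
\end{proposition}

\begin{proof} Let $C_k^+\subset C_k$ be the subcomplex of positive order. The quotient is $f_0^k\wedge^\bullet V$ with zero differential. Let $C_{k,i}$ be the quotient complex of $C_k$ in which only the weights $k\one+j\rho_i$ are kept. Here necessarily $0\leq j\leq k+1$, and the differential is $[\lambda+\theta_i,-]$. Define $C_{k,i}^+$ accordingly. Its only resonant weight is $w=k\one+(k+1)\rho_i$, so
$$H^p(C_{k,i}^+)=x^wD_{i-1}\wedge D_{i+1}\wedge\big(\wedge^{p-2}V_i\big).$$
By $(*)$, a $p$-cocycle in $C_k^+$ with $p\leq3$ can be changed by a coboundary so as to begin in order $k+1$, and it is a coboundary if its resonant components there vanish. Hence
\begin{equation}\label{eq:Injection}
H^p(C_k^+)\longrightarrow\bigoplus_iH^p(C_{k,i}^+)=\bigoplus_i\wedge^{p-2}V_i\quad\text{is injective for }p\leq3.
\end{equation}

We claim that the connecting map $\wedge^pV\to H^{p+1}(C_{k,i}^+)$ is $\pm\delta_i$. By Lemma \ref{lemma:Mutation}, the Laurent polyvector field
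$$f_0^k(1-t_i)^k\big(P+t_iD_{i+1}\wedge\iota_{\rho_i}P\big)$$
commutes with $\lambda+\theta_i$. Its terms of order at most $k$ are regular, and their sum $\xi$ is a lift of $f_0^kP$ to $C_{k,i}$. The remaining term is $\zeta=(-1)^kx^wD_{i+1}\wedge\iota_{\rho_i}P$. Now $d\xi=-[\lambda+\theta_i,\zeta]$ is regular, so it has no term of order $k+2$. Therefore
$$d\xi=-[\lambda,\zeta]=\pm(k+1)\,x^wD_{i-1}\wedge D_{i+1}\wedge\iota_{\rho_i}P.$$
After absorbing the factor $k+1$ into the identification of $H^{p+1}(C_{k,i}^+)$ with $\wedge^{p-1}V_i$, this proves the claim.

The long exact cohomology sequence, \eqref{eq:Injection} and Lemma \ref{lemma:delta} now give assertion 1, the vanishing of $H^1$, and an injection
\begin{equation}\label{eq:H3}
H^3(C_k)\longrightarrow\Big(\bigoplus_iV_i\Big)\Big/\delta(\wedge^2V).
\end{equation}
A $G$-invariant element of $\bigoplus H^3(C_{k,i}^+)$ is determined by its component in $V_0$. This component must be odd under the reflection $j\mapsto-j$, so it lies in the span of the $n-1$ vectors $D_j-D_{-j}$, $2\leq j\leq n$. The invariants in $\wedge^2V$ are the skew-symmetric circulant matrices. They form a space of dimension $n$, on which $\delta$ has a one-dimensional kernel. Hence $H^3(C_k)^G=0$.

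Multiplication by $f_0+\ldots$ is injective on $C_k$, as one sees from the terms of lowest order. It is a map of complexes $C_{k,i}\to C_{k+1,i}$ that induces the identity on $\wedge^\bullet V$. Since $\delta_i$ is surjective, it induces $\pm1$ on $V_i$, with a sign independent of $i$. Assertion 3 follows from \eqref{eq:H3}.
\end{proof}

We can now construct $\Theta$. Suppose that $\Theta\in F^0$ is a $G$-invariant lift of $\Theta^{(0)}$ with $[\Theta,\Theta]\in F^k$, where $k\geq1$. The class of $[\Theta,\Theta]$ in $C_k$ is an invariant cocycle. It is therefore equal to $-2d\eta$ for an invariant $\eta$, and $[\Theta+\eta,\Theta+\eta]\in F^{k+1}$. Weights of level $k$ have degree at least $kN$, so this process converges to a Poisson structure $\Theta\in F^0$.

Similarly, the vanishing of $H^1(C_k)$ allows us to lift the generator of $H^0(C_1)$ to a Casimir function $f=f_0+\ldots\in F^1$. By subtracting multiples of powers of $f$ we arrange that $f$ contains no monomial $f_0^k$ with $k\geq2$. The image of $f$ in $C_{1,i}$ is $f_0(1-t_i)$, so \eqref{eq:f} holds. From now on $\Theta$ and $f$ have this meaning.

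\section{Finiteness of the leaves}\label{section:Leaves}

For a set $B$ of indices of even size, let $\pf_B$ be the pfaffian of the corresponding submatrix of $(\{x_i,x_j\})$. For any set $B$ we write $x^B=\prod_{i\in B}x_i$.

\begin{proposition}\label{prop:Leaves} --- Let $0\leq m<n$. The locus $Z\subset\Spec R$ where $\Theta$ has rank at most $2m$ has dimension at most $2m$.
\end{proposition}

\begin{proof} 1. The locus $Z$ is defined by the $\pf_B$ with $|B|=2m+2$. By Lemma \ref{lemma:Minors}, the leading form of $\pf_B$ is a non-zero multiple of $x^B$. So the tangent cone of $Z$ lies in the union of the coordinate subspaces $\IC^I$ with $|I|=2m+1$. We fix such an $I$ and show that the tangent cone does not contain $\IC^I$.

Let $A=\IC[x_i^{\pm1}\,|\,i\in I]$ and $S=A[x_l\,|\,l\notin I][[s]]$. Write $\Theta=\sum\Theta_w$ and $\Theta_s=\sum s^{|w|}\Theta_w$. Via $x\mapsto sx$, the ring $S$ is a completed localisation of the extended Rees algebra of $\m$, and so is flat over it. On the open set $x^I\neq0$, the ideal of the tangent cone is therefore obtained by saturating the ideal of the $(2m+2)$-pfaffians of $\Theta_s$ with respect to $s$, and reducing modulo $s$.

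For $l\notin I$, the pfaffian $\pf_{I\cup\{l\}}(\Theta_s)$ is congruent modulo $s$ to $x_l$ times a unit of $A$. We may use these equations to eliminate the $x_l$, and the quotient of $S$ is $A[[s]]$. It suffices to show that some other $(2m+2)$-pfaffian has non-zero image in $A[[s]]$.

2. The same elimination can be carried out for $\sum\tau^w\Theta_w$, where the $\tau^w$ are the monomials of the completed monoid algebra $\IC[[\Sigma]]$. It is homogeneous if we give $\tau^w$ the weight $-w$. The image of $\pf_B$ thus has the form $x^B\sum c_w\tau^wx^w$ with $c_w\in\IC$, and no cancellation occurs when we put $\tau^w=s^{|w|}$. So we are free to test non-vanishing with any other specialisation.

As $|I|$ is odd, $I$ contains a maximal run of consecutive indices of odd length. After a rotation this is $1,\ldots,2r-1$. The indices $0$ and $2r$ are not in $I$, and they are distinct since $|I|\leq N-2$. Let $Q=\{1,3,\ldots,2r-1\}$. The $\rho_i$, $i\in Q$, generate a face of $\Sigma$. We put $\tau^w=s^{|w|}$ on this face and $\tau^w=0$ elsewhere. The only weights of bivectors on the face are $0$ and the $\rho_i$ themselves, so $\Theta$ specialises to
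$$\lambda+s^{a-2}\sum_{i\in Q}\theta_i.$$
Suppose that all $(2m+2)$-pfaffians of this bivector vanish in $A[[s]]$. In the rest of the proof we absorb the factor $s^{a-2}$ into $t_i$ and $\theta_i$.

3. Consider the submatrix with indices in $B=I\cup\{0,2r\}$. It involves only the variables in $B$. Its $(2m+2)$-pfaffians are the coefficients of the $1$-form $\beta$ obtained by contracting its divided $(m+1)$-st power with the volume form. For $\lambda$ alone this form is $x^B\kappa$, where $\kappa=\sum\kappa_h\,dx_h/x_h$ spans the kernel of the submatrix of $\lambda$. All $\kappa_h$ are non-zero by Lemma \ref{lemma:Minors}. Pairing \eqref{eq:lambda} with $\kappa$ shows that $\kappa_0,\kappa_2,\ldots,\kappa_{2r}$ have a common value $\alpha$.

Call a subset $Q'\subset Q$ sparse if it contains no pair $\{i,i+2\}$. For sparse $Q'$, the substitutions of Lemma \ref{lemma:Mutation} with $i\in Q'$ involve disjoint sets of variables and can be made simultaneously. Hence the form belonging to $\lambda+\sum_{i\in Q'}\theta_i$ is $x^B(\Pi\kappa+\alpha\,d\Pi)$ with $\Pi=\prod_{i\in Q'}(1-t_i)$. Now $\beta$ is multilinear in the $\theta_i$, and $\theta_i\wedge\theta_{i+2}=0$. It follows that
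$$\beta=x^B(L\kappa+\alpha\,dL),\qquad L=\sum_{Q'\text{ sparse}}\ \prod_{i\in Q'}(-t_i).$$
Put $y_p=x_{2p}$ and $b_p=s^{a-2}x_{2p-1}^a$, and define the continuants by
$$K_{p,p-1}=1,\qquad K_{p,p}=y_p,\qquad K_{p,q}=y_qK_{p,q-1}-b_qK_{p,q-2}.$$
Then $y_0\cdots y_rL=K_{0,r}$. Up to a unit of $A$, the coefficient of $dy_p$ in $\beta$ is $\partial K_{0,r}/\partial y_p$. Our assumption thus gives
\begin{equation}\label{eq:Continuants}
K_{0,p-1}K_{p+1,r}=0\quad\text{in }A[[s]],\qquad p=0,\ldots,r.
\end{equation}

If $r=1$, this says $y_0=y_1=0$. But then $\pf_{B\setminus\{1\}}=\pm b_1\pf_{I\setminus\{1\}}\neq0$.

Let $r\geq2$. Since the $b_p$ are non-zero, the recursion shows that $K_{0,r-1}$ and $K_{0,r-2}$ cannot both vanish. The cases $p=r$ and $p=r-1$ of \eqref{eq:Continuants} therefore give $y_r=0$. The case $p=0$ now gives $K_{1,r-2}=0$. This is absurd, as $K_{1,r-2}$ is congruent modulo $s$ to the unit $y_1\cdots y_{r-2}$.
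\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Existence}] Let $\beta$ be the $1$-form whose coefficients are the signed $2n$-pfaffians of $\Theta$. Both $\beta$ and $df$ lie in the kernel of $\Theta$, which has rank one. By Proposition \ref{prop:Leaves}, $\beta$ vanishes only in codimension at least $3$. Hence $df=u\beta$ with $u\in R$, and the leading terms show that $u$ is a unit. So $X_{n,a}$ is smooth exactly where the bracket has rank $2n$, and it is smooth in codimension one. Thus it is a symplectic hypersurface with finitely many leaves.

Let $f'$ be the equation of $X_{n,b}$ with $b\geq a$, and let $\varphi$ be an automorphism of $R$ with $\varphi(f')=uf$ for a unit $u$. The linear part of $\varphi$ permutes the coordinate axes. After renumbering, the series $\varphi(x_j)$ are $u_ix_i+\psi_i$, where $u_i$ is a unit and $\psi_i\in\m^2$ does not involve $x_i$. If some $\psi_i\neq0$, then $\varphi(f_0)$ is non-zero modulo $f_0$, and each of its monomials of lowest degree omits exactly one variable. The monomials in the sum in \eqref{eq:f} omit two variables. Comparing both sides modulo $(f_0)+\m^{2n+a}$, we conclude that $\varphi(f_0)$ vanishes modulo this ideal and that $b=a$. If moreover the linear part of $\varphi$ is a diagonal matrix $z$, we get $z^{\one+\rho_i}=u(0)=z^{\one}$ for all $i$. So the linear parts of the automorphisms of $X_{n,a}$ form a finite group, and $X_{n,a}$ is not quasi-homogeneous.
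\end{proof}

\section{Universal Poisson deformations}\label{section:Universal}

The next two lemmas will be used again in section \ref{section:Uniqueness}.

\begin{lemma}\label{lemma:Division} --- Let $f'=f_0+\ldots\in F^1$ and $T\in\X$. Suppose that $f'T$ lies in $F^0$ and has no component of weight $0$. Then $T\in F^0$. If moreover $f'T\in F^{k+1}$, then $T\in F^k$.
\end{lemma}

\begin{proof} The series $f'/f_0$ is invertible in the ring of series with exponents in $\Sigma$. Hence the weights of $f_0T$ are non-zero elements of $\Sigma$. They have no negative entries, so their level is positive. This means $T\in F^0$. The second claim holds because multiplication by $f'$ is injective on each $C_j$.
\end{proof}

\begin{lemma}\label{lemma:Level} --- Let $\eta\in C_k$ be a bivector and $g\in C_{k+1}$ a function such that $d\eta\in fC_{k-1}$ and $\eta(df)+\Theta(dg)\in fC_k$. If $k\geq1$, then $(\eta,g)$ has the form \eqref{eq:Trivial} with $\xi,h\in C_k$ and $B\in C_{k-1}$. If $k=0$, this holds up to a multiple of $(\Theta,0)$.
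\end{lemma}

\begin{proof} Write $d\eta=fT$. By Proposition \ref{prop:Cohomology}(3), $T$ is a cocycle and even a coboundary, $T=dB$. The cocycle $\eta-fB$ is the sum of a coboundary and a multiple of $f^k\Theta$. We may thus assume $\eta=0$. Then $\Theta(dg)=fv$, where $v\in C_k$ is a $1$-cocycle. So $v=\Theta(dh)$, and $g-fh\in H^0(C_{k+1})=\IC f^{k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Universal}] 1. Let $(\eta,g)$ be a deformation of $(\Theta,f)$. Among its components with weight outside $\Sigma$, consider one of lowest degree. Multiplying \eqref{eq:Deformation} by $f_0/f$ shows that this component is a deformation of $(\lambda,f_0)$. By Lemmas \ref{lemma:NormalCrossing} and \ref{lemma:Resonances} it is trivial, unless it has weight $-\one$ and so is a multiple of $(0,1)$. Subtracting such a multiple and a convergent sum of trivial deformations, we achieve $\eta\in F^0$ and $g\in F^1$.

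By Lemma \ref{lemma:Division} we can now apply Lemma \ref{lemma:Level} for $k=0,1,2,\ldots$ in turn. This shows that $(0,1)$ and $(\Theta,0)$ span the tangent space of the Poisson deformation functor. They are linearly independent. Indeed, $\xi(f)+fh$ always lies in $\m$. And a vector field $\xi$ tangent to $X_{n,a}$ vanishes at the origin and has diagonal linear part, so $[\xi,\Theta]$ has no quadratic terms.

By Schlessinger's theorem \cite{Sch} the functor has a hull. The family in Theorem \ref{th:Universal} has a smooth base and a bijective Kodaira--Spencer map, so it is this hull.

2. For universality it remains to show that automorphisms of deformations lift along surjections of Artinian algebras. Consider $\X$ with the differential $[\Theta,-]$. By Lemma \ref{lemma:Resonances}, the quotient $\X/F^0$ has $H^p=0$ for $p\leq3$. Together with Proposition \ref{prop:Cohomology} this shows that $H^1(\X)=0$ and that $H^2(\X)$ is the free $\IC[[f]]$-module generated by $\Theta$.

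A Poisson derivation of $X_{n,a}$ lifts to a vector field $\xi$ with $[\xi,\Theta]=fB$. Then $B$ is a cocycle whose class is killed by $f$, so $B=[\xi',\Theta]$. Hence $\xi-f\xi'$ is a cocycle and therefore Hamiltonian. Thus all Poisson derivations of $X_{n,a}$ are Hamiltonian. By induction on the length of the base, every automorphism of a deformation is the exponential of a Hamiltonian derivation, whose Hamiltonian vanishes on the central fibre. Such automorphisms lift.
\end{proof}

\section{The quadratic part of the bracket}\label{section:Quadratic}

Let $X=\{f'=0\}$, with $f'=f_0+\ldots$, be as in Theorem \ref{th:Classification}. Lift its bracket to a bivector $\Theta'\in\X$. Then
\begin{equation}\label{eq:Lift}
[\Theta',\Theta']=f'T,\qquad \Theta'(df')=f'v
\end{equation}
for some $T,v\in\X$. The leading part of a vector field tangent to $X$ is tangent to all coordinate hyperplanes. It follows that the terms of lowest degree in $\Theta'$ have $(i,j)$-entry divisible by $x_ix_j$. So $\Theta'=\lambda+(\text{terms of positive degree})$ for some $\lambda\in\wedge^2V$. On $X$, the $1$-form of pfaffians of $\Theta'$ equals $u\,df'$, where $u$ is invertible on the smooth locus and hence, by normality, a unit. Comparing leading terms we see that the kernel of $\lambda$ is $\IC\one$.

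\begin{proposition}\label{prop:Quadratic} --- After renumbering the variables, $\lambda$ is a multiple of $\lambda_a$ for some $a\geq3$.
\end{proposition}

We prepare the proof with two lemmas. We are allowed to change coordinates, to add a multiple of $f'$ to $\Theta'$, and to multiply $f'$ by a unit. We call these operations \emph{modifications}.

\begin{lemma}\label{lemma:NormalForm} --- Let $\Gamma\subset\IZ^N$ be a submonoid and $d\geq1$. Suppose that all components of $(\Theta',f')$ of degree less than $d$ have weights in $\Gamma$. Then a component of degree $d$ and weight $w\notin\Gamma$ is a deformation of $(\lambda,f_0)$. If it is trivial, it can be removed by a modification that does not affect the other components of degree at most $d$.
\end{lemma}

\begin{proof} Multiply \eqref{eq:Lift} by $f_0/f'$, expanded as a series in the degree. A product of components of degree less than $d$ cannot contribute to the weight $w$, respectively $w+\one$. What remains is \eqref{eq:Deformation} for $(\lambda,f_0)$. If the component has the form \eqref{eq:Trivial}, apply $\exp(-\xi)$, subtract $f'B$ from $\Theta'$ and multiply $f'$ by $1-h$.
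\end{proof}

\begin{lemma}\label{lemma:Test} --- Let $u\in\IN^N$ be non-zero, with at least one zero entry, and let $\Gamma_u=\{w\,|\,\sum u_iw_i\geq0\}$. Then no modification of $(\Theta',f')$ has all its weights in $\Gamma_u$. In particular, $\lambda$ has an edge weight of positive degree outside $\Gamma_u$.
\end{lemma}

\begin{proof} If all weights lie in $\Gamma_u$, the ideal $(x_l\,|\,u_l>0)$ contains $f'$ and is a Poisson ideal. It defines a smooth Poisson subscheme $Y\subset X$ of positive dimension. Since $X$ has finitely many leaves, $Y$ is symplectic outside a subset of codimension two. But the pfaffian of $Y$ vanishes at the origin, and hence on a divisor. This proves the first statement. The second follows from it by Lemmas \ref{lemma:NormalCrossing}(1) and \ref{lemma:NormalForm}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Quadratic}] 1. Consider the graph on the set of indices formed by the edges of all edge weights. If $w$ has edge $\{j,l\}$, then $\kappa=w+\one$ vanishes at $j$ and $l$, is positive elsewhere, and satisfies $\lambda(\kappa)=c(D_l-D_j)$ with $c\neq0$. The edge determines $\kappa$ up to a factor. For a second edge $\{j,l'\}$ with $\lambda(\kappa')=c'(D_{l'}-D_j)$, skew-symmetry gives $c\kappa'_l=-c'\kappa_{l'}$. So $c/c'$ is a negative real number. Consequently at most two edges meet in a vertex.

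Apply Lemma \ref{lemma:Test} to $u=\one-e_i$. We get an edge weight of one of the forms
\begin{equation}\label{eq:Forms}
be_i-e_j-e_l\quad(b\geq3),\qquad be_i+e_h-e_j-e_l\quad(b\geq2),
\end{equation}
with distinct indices $i,h,j,l$. We call $i$ the \emph{apex} of the edge $\{j,l\}$. The vector $\kappa$ has its unique largest entry at $i$, so different $i$ give different edges. These $N$ edges exhaust the graph, which is therefore a disjoint union of cycles. As $N\geq5$, the vector $\kappa$ has an entry equal to $1$. Hence all edge weights lie in the monoid generated by $\one$ and the $N$ weights \eqref{eq:Forms}.

Write $w^p$ and $\kappa^p$ for the vectors chosen on the edge $p$. Orient one of the cycles. After rescaling $\lambda$, there are numbers $m_p>0$ such that $\lambda(m_p\kappa^p)=D_l-D_j$ for each edge $p$ from $j$ to $l$ of this cycle. The sum $\sum m_pw^p$ over the cycle lies in the kernel of $\lambda$ and has positive degree, so it is a positive multiple of $\one$. As each $w^p$ has at most two positive entries, the cycle has more than $N/2$ edges. So there is only one cycle.

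We number the vertices along this cycle and let $p$ denote the edge $\{p,p+1\}$. Let $\sigma(p)$ be its apex, and $b_p$ the coefficient in \eqref{eq:Forms}. Skew-symmetry of $\lambda$ now reads
\begin{equation}\label{eq:Skew}
m_pM_{pq}=-m_qM_{qp},\qquad\text{where } M_{pq}=\kappa^p_{q+1}-\kappa^p_q.
\end{equation}

2. We exclude the second form in \eqref{eq:Forms}. Let $\Lambda$ be the set of edges of this form, and write $\tau(p)=h$ for $p\in\Lambda$. Given $p\in\Lambda$, define $u$ by $u_{\sigma(p)}=0$, $u_{\tau(p)}=2$ and $u_j=1$ otherwise. By Lemma \ref{lemma:Test} some $w^q$ is not in $\Gamma_u$. Inspection of \eqref{eq:Forms} shows that this forces
$$q\in\Lambda,\qquad b_q=2,\qquad \tau(q)=\sigma(p),\qquad \tau(p)\in q,\qquad \sigma(p)\notin q.$$
Choose such a $q$ and call it $p'$. The map $p\mapsto p'$ is injective, so it permutes $\Lambda$. Hence for every $p\in\Lambda$ the vector $\kappa^p$ has the entry $3$ at $\sigma(p)$, the entry $2$ at $\tau(p)$, zeros on the edge $p$, and the entry $1$ elsewhere.

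Suppose that $\Lambda\neq\emptyset$, and let $m_p$ be maximal for $p\in\Lambda$. Put $h=\tau(p)$, $q=p'$ and $r=q'$. Reversing the orientation if necessary, we assume $q=\{h,h+1\}$. There are two possibilities. If $q$ is disjoint from $p$, then $M_{pq}=-1$, and \eqref{eq:Skew} forces $M_{qp}=3-1$. If $h+1=p$, then $M_{pq}=-2$, and \eqref{eq:Skew} with $m_q\leq m_p$ forces $M_{qp}=3-0$. In both cases
$$m_q<m_p\qquad\text{and}\qquad\sigma(q)=p+1.$$

Thus $\tau(r)=p+1$, and the edge $r$ contains $\sigma(p)$. By maximality, $|M_{pr}|\leq|M_{rp}|$. The edge $r$ does not contain the vertex $p$, since otherwise $|M_{pr}|=3$ and $|M_{rp}|=2$. Hence $|M_{rp}|=|2-\kappa^r_p|=1$. It follows that $|M_{pr}|=1$, that $m_r=m_p$, and that $r=\{\sigma(p),h\}$. As $\sigma(p)\notin q$, we have $\sigma(p)=h-1$ and $M_{pr}=-1$. So $M_{rp}=1$, which means $\sigma(r)\neq p$.

We have shown that if $m_p$ is maximal, then $m_{p'}<m_p$ and the vertices $\sigma(p)$ and $\tau(p)$ are neighbours. This applies to $r$ as well. Hence $\sigma(r)=p+2$. The edge $r'$ contains $\tau(r)=p+1$ but not $\sigma(r)$, so $r'=p$. This gives the contradiction $m_p<m_r$.

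3. We now have $\kappa^p=\one+b_pe_{\sigma(p)}-e_p-e_{p+1}$ for all $p$. For disjoint edges $p$ and $q$, the signs in \eqref{eq:Skew} show that
$$\sigma(p)=q+1\quad\Longleftrightarrow\quad\sigma(q)=p.$$
Write $\sigma(p)=p+d_p$ with $2\leq d_p\leq N-1$. Then
$$d_{\sigma(p)}=N+1-d_p\ \text{ if }d_p\neq N-1,\qquad d_{\sigma(p)-1}=N+1-d_p\ \text{ if }d_p\neq2.$$
If only the values $2$ and $N-1$ occurred, $p\mapsto p+2$ would be a bijection from the edges of the first kind to those of the second. This is impossible as $N$ is odd. So $3\leq d_p\leq N-2$ for some $p$. Applying the first formula twice gives $d_{p+1}=d_p$. Hence all $d_p$ are equal, and their value is $n+1$.

Now \eqref{eq:Skew} for $q=p+1$ shows that all $m_p$ are equal. For $q=\sigma(p)$ it shows that $b_{\sigma(p)}=b_p$. Since $\sigma^2(p)=p+1$, all $b_p$ have the same value $a\geq3$. Finally, give the vertex $p$ the new number $2p$. Then $w^p$ becomes $\rho_{2p+1}$, and \eqref{eq:lambda} holds up to a constant.
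\end{proof}

\section{Uniqueness}\label{section:Uniqueness}

\begin{proof}[Proof of Theorem \ref{th:Classification}] By Proposition \ref{prop:Quadratic} we may assume $\lambda=\lambda_a$. By Lemmas \ref{lemma:NormalCrossing}, \ref{lemma:Resonances} and \ref{lemma:NormalForm}, a convergent sequence of modifications gives $\Theta'\in F^0$ and $f'\in F^1$.

The component of $\Theta'$ of weight $\rho_i$ is $c_i\theta_i$ for a constant $c_i$. Suppose that $c_i=0$, and let $u=\one-e_i$. Among the elements of $\Sigma$ of degree at most $a-2$, only $\rho_i$ lies outside $\Gamma_u$. It is also the only edge weight outside $\Gamma_u$: the pairing of $u$ with $k\one+(k+1)\rho_i$ is $k(N-3)-2$, which is non-negative for $k\geq1$. Lemmas \ref{lemma:NormalCrossing}(1) and \ref{lemma:NormalForm} would then allow us to remove all weights outside $\Gamma_u$, contrary to Lemma \ref{lemma:Test}. So all $c_i$ are non-zero. As the $\rho_i$ are linearly independent, we can rescale the variables, and then $f'$, so that all $c_i=1$ and $f'=f_0+\ldots$

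We compare $(\Theta',f')$ with $(\Theta,f)$ level by level. Put $(\eta,g)=(\Theta'-\Theta,f'-f)$. Among the components of this pair of level $0$, take one of lowest degree, say of weight $w$. As in Lemma \ref{lemma:NormalForm} it is a deformation of $(\lambda,f_0)$. We have $J(w)\neq\emptyset$, and its bivector part vanishes if $w$ is one of the $\rho_i$. By Lemma \ref{lemma:NormalCrossing}(1) it can be removed by a modification of weight $w$. In this way we achieve $\eta\in F^1$ and $g\in F^2$.

Suppose now that $\eta\in F^k$ and $g\in F^{k+1}$ for some $k\geq1$. Then
$$[\Theta',\Theta']\equiv2[\Theta,\eta]\mod F^{k+1},\qquad \Theta'(df')\equiv\eta(df)+\Theta(dg)\mod F^{k+2}.$$
By \eqref{eq:Lift} and Lemma \ref{lemma:Division}, the classes of $\eta$ and $g$ satisfy the hypotheses of Lemma \ref{lemma:Level}. The resulting $\xi$, $B$ and $h$ define a modification after which $\eta\in F^{k+1}$ and $g\in F^{k+2}$. These modifications converge, and in the limit $(\Theta',f')=(\Theta,f)$. The integer $a$ is unique by Theorem \ref{th:Existence}.
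\end{proof}

\end{document}
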